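\documentclass{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\tY}{{\widetilde Y}}
\newcommand{\tX}{{\widetilde X}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Cubic hypersurfaces with an arbitrary boundary]{The moduli continuity method for cubic hypersurfaces with an arbitrary boundary}
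\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider log Fano pairs $(X,cD)$, where $X$ is a cubic hypersurface of any dimension $n\geq2$ and $D$ is cut out by a hypersurface of any degree $m$. We prove that their K-moduli space is an explicit GIT quotient whenever $cm<\frac{n-1}{n+2}$. The bound is optimal for every $n$ and every even $m$. The main step is a sharp gap theorem: a klt Fano degeneration of cubic $n$-folds whose stability threshold exceeds $\frac{n+1}{n+2}$ is itself a cubic.
\end{abstract}
\maketitle

\section{Introduction}

K-polystable log Fano pairs have projective moduli spaces \cite{LXZ,Xu}, but few of these spaces are known explicitly, especially when both the variety and the boundary move. Gallardo, Martinez-Garcia and Spotti \cite[Theorem 1.1]{GMS} treated pairs $(X,cD)$ formed by a cubic surface and a hyperplane section. They identified the moduli space with a GIT quotient when the cone angle $\beta=1-c$ is larger than $\sqrt3/2$. Martinez-Garcia, Papazachariou and Zhao \cite{MPZ} later removed the restriction on the angle.

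For boundaries of higher degree on a fixed Fano variety, a comparison with GIT was conjectured in \cite{GMS}. It was obtained in \cite{ADL} for $\PP^n$ and in \cite{Zhou} in general, for coefficients below a non-explicit constant depending on the degree. For cubics without boundary, K-stability agrees with GIT stability by \cite{OSS,LX,Liu} in dimension at most four. In higher dimension this is recent work of Kong--Shen--Zhao--Zhao and of Pan--Wu; see \cite[Chapter 2]{KLX} for an account and another proof.

In this article we allow any dimension and any degree of the boundary, and we find the best range of coefficients that works for all degrees. Let $P_m$ be the projective bundle of pairs $(X,D)$, where $X\subset\PP^{n+1}$ is a cubic and $D\in\PP H^0(X,\cO_X(m))$. Let $P_m^{ss}(t)$ be the set of points satisfying the Hilbert--Mumford criterion for the linearisation $\cO(1,t)$ (see Section \ref{sec:GIT}). We call these points GIT$_t$-semistable, and GIT$_t$-polystable if their orbit is closed in $P^{ss}_m(t)$. Let $\mathcal M^K_{n,m,c}$ be the reduced closure of the locus of cubic pairs $(X,cD)$ in the stack of K-semistable log Fano pairs, and let $\overline M^K_{n,m,c}$ be its good moduli space.

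\begin{theorem}\label{thm:main}
Let $n\geq2$ and $m\geq1$. Let $c$ be a rational number with
$$0<cm<\frac{n-1}{n+2},\qquad\text{and put}\qquad t=t(c)=\frac{3(n+1)c}{2n+4+cm}.$$
\begin{enumerate}[(i)]
\item A point $(X,D)\in P_m$ is GIT$_t$-(semi/poly)stable if and only if $(X,cD)$ is a K-(semi/poly)stable log Fano pair.
\item There is a natural isomorphism $[P_m^{ss}(t)/\mathrm{PGL}(n+2)]\cong\mathcal M^K_{n,m,c}$. In particular $\overline M^K_{n,m,c}$ is the good quotient of $P_m^{ss}(t)$. The log CM line bundle corresponds to a positive multiple of $\cO(1,t)$.
\item For every $n$ and every even $m$ the range is optimal: if $cm=\frac{n-1}{n+2}$, then $\mathcal M^K_{n,m,c}$ contains a pair whose underlying variety is not a cubic.
\end{enumerate}
\end{theorem}

For $n=2$ and $m=1$ this is the function $t=9c/(8+c)$ of \cite{GMS}. For cubic surfaces the theorem covers all pairs $(X,\frac{1-\beta}{m}D)$ with $D\in|-mK_X|$ and $\beta>\frac34$. The equivalence of the two notions of semistability also holds for boundaries with several components and different coefficients (Proposition \ref{prop:equiv}). We do not determine the first failure of (ii) for a fixed odd $m$; for $(n,m)=(2,1)$ there is none \cite{MPZ}.

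The bundle $\cO(1,t)$ is ample when $(m-2)t<1$ \cite{Ben}. This holds throughout our range if $m\leq2$ or $n\leq10$, and then the quotient is the usual one. In the remaining cases the existence of a projective quotient is part of the statement.

Theorem \ref{thm:main} rests on the following result, in which no boundary appears.

\begin{theorem}\label{thm:gap}
Let $X$ be a klt Fano variety which is a $\QQ$-Gorenstein degeneration of cubic hypersurfaces of dimension $n\geq2$. If $\delta(X)>\frac{n+1}{n+2}$, then $X$ is a cubic hypersurface. For every $n\geq 2$ there is such a degeneration with $\delta(X)=\frac{n+1}{n+2}$ which is not a cubic.
\end{theorem}

We follow the moduli continuity method, but we control the limits without normalised volumes. The steps are the following.
\begin{enumerate}[(1)]
\item K-semistable cubic pairs are GIT semistable (Proposition \ref{prop:KtoGIT}).
\item On a degeneration $X$, the limit of the hyperplane system maps $X$ onto a variety $Y\subset\PP^{n+1}$. A convexity estimate excludes that $Y$ is a quadric or has codimension two (Propositions \ref{prop:p1} and \ref{prop:p2}). The constant $\frac{n+1}{n+2}$ comes from the quadric.
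\item In higher codimension, a slope inequality and adjunction theory leave only $Y=\Gr(2,5)$, which is excluded separately (Propositions \ref{prop:g0}--\ref{prop:Gr}).
\item We run the continuity argument for a boundary made of many hyperplanes. Optimal degenerations then allow us to pass to any boundary (Proposition \ref{prop:equiv}).
\end{enumerate}

Section \ref{sec:estimates} contains the estimates on degenerations, and Section \ref{sec:GIT} sets up the GIT problem. The theorems are proved in Section \ref{sec:proofs}, which ends with the example on the wall.

\begin{rmk}
The idea of studying $Y$ through slopes and rulings is used in the recent proofs for cubics without boundary. In \cite[Chapter 2]{KLX} one finds the argument for \eqref{eq:ladder}, a case of Lemma \ref{lem:system}(i), and the cubic relation used in Proposition \ref{prop:p1}. The same work uses a slope estimate for first jets, and meets $\Gr(2,5)$, in its study of quartics. There $X$ is K-semistable, which for cubics forces a lower-dimensional $Y$ to have minimal degree. Our $X$ may be K-unstable, and that argument no longer applies. Proposition \ref{prop:slope} combines a computation of Tian \cite{Tian} with the approximations of \cite{DGP}; see \cite{HI} for estimates of the same kind.
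\end{rmk}

\section{Valuations and slopes on degenerations of cubics}\label{sec:estimates}

We work over $\CC$ and refer to \cite{Xu} for K-stability. For a log Fano pair, $\delta=\inf_E A(E)/S(E)$, where $E$ runs over the prime divisors over the variety, and K-semistability means $\delta\geq1$. Throughout,
$$N=n+2,\qquad r=n-1,\qquad \eta=\frac rN=1-\frac3N,\qquad\kappa=\frac1\eta .$$

\begin{dfn}
A \emph{degeneration of cubics} is a klt Fano variety $X$ which is the special fibre of a $\QQ$-Gorenstein family $\mathcal X$ over a smooth curve, whose other fibres are cubic $n$-folds.
\end{dfn}

After a base change, the hyperplane class extends to a Weil divisor $\mathcal L$ with $r\mathcal L\sim-K_{\mathcal X}$ near $X$. The sheaves $\cO(j\mathcal L)$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}. Hence they restrict to $\cO_X(jL)$, where $L$ is an ample $\QQ$-Cartier Weil divisor with $rL\sim-K_X$. By Kawamata--Viehweg vanishing, $R=\bigoplus_j H^0(X,jL)$ is the special fibre of the flat algebra $\mathcal R$ of sections of the $j\mathcal L$. So $R$ has the Hilbert function of a cubic, and $L^n=3$. We call the elements of $R_1$ linear forms, and we put $\deg D=D\cdot L^{n-1}/3$. If $\Delta\sim_\QQ sL$ and $(X,\Delta)$ is log Fano, then
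\begin{equation}\label{eq:forget}
\delta(X)\geq(1-s/r)\,\delta(X,\Delta).
\end{equation}

A differential form on the cone $\Spec R$ is called regular if it is regular on the smooth locus. The cone has a top form $\omega$ of weight $r$ without zeros or poles. For a graded domain $B$ of transcendence degree $d+1$ with $B_1\neq0$, we write $\vol(B)=\lim d!\dim B_j/j^d$.

For a prime divisor $E$ over $X$ put $\sigma(E)=\frac{n+1}3\int_0^\infty\vol(L-aE)\,da$. Let $v$ be a homogeneous (that is, $\mathbb G_m$-invariant) valuation of $\Frac R$ which restricts to $b\ord_E$ on $\CC(X)$. There is a number $\tau=\tau(v)$ such that $v(f)=b\ord_E(f)-\tau j$ for $f\in R_j$. We set
$$A(v)=bA_X(E)-r\tau,\qquad \sigma(v)=b\sigma(E)-(n+1)\tau .$$
Thus $-\tau$ is the infimum of $v(f)/\deg f$, and $\sigma(v)/(n+1)$ is its asymptotic mean. Writing $\omega=x^r\omega_0\wedge d\log x$, with $x\in R_1$ and $\omega_0$ a rational top form on $X$, one sees that $A(v)$ is the logarithmic order of $\omega$ along $v$. When $v$ has value group $\mathbb Z$, this is one plus the order of vanishing. Logarithmic orders do not change in finite field extensions.

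\emph{For the rest of this section we assume $\delta(X)>\frac{n+1}{n+2}$.} This gives, for $b>0$,
\begin{equation}\label{eq:basic}
\sigma(E)<\kappa A_X(E),\qquad\text{equivalently}\qquad \sigma(v)-\tau(v)<\kappa A(v).
\end{equation}

\begin{lemma}\label{lem:system}
Let $0\neq W\subset R_1$. Let $\Psi$ be its moving part on a resolution $\tX$ where it is free, and put $\psi_j=L^{n-j}\Psi^j/3$, so that $1=\psi_0\geq\psi_1\geq\cdots$.
\begin{enumerate}[(i)]
\item $\sigma(E)\geq\ord_E(W)\sum_j\psi_j$ for every $E$. In particular, if $W$ vanishes on a prime divisor of $X$, then $1+\psi_1+\psi_2<\kappa$.
\item If the image of $X$ under $W$ has dimension at least two, then $\psi_2>\frac{2\eta^2(n+1)^2}{9n(n-1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $0\leq a\leq1$ the class $L-a\ord_E(W)E$ dominates the nef class $(1-a)L+a\Psi$. Integrating the volume of the latter gives (i).

For (ii), let $G\subset\tX$ be a component of the intersection of two general members of $|\Psi|$, and let $E$ be its blow-up, so $A_X(E)=2$. The conormal bundle of $G$ is $\cO_G(-\Psi)^{\oplus2}$. Counting jets along $G$ gives $\vol(L-aE)\geq3\big(1-\binom n2\psi_2a^2\big)$. Hence $2\kappa>\sigma(E)\geq\frac23(n+1)\big(\binom n2\psi_2\big)^{-1/2}$.
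\end{proof}

\begin{lemma}\label{lem:convex}
Let $v$ be as above, with value group $\mathbb Z$ and with $v(x)=0$ for some $x\in R_1$. Put
$$V(a)=\lim_{j}\frac{n!}{j^n}\dim\{f\in R_j:v(f)\geq aj\},\qquad V=V(0),\qquad\sigma_+=(n+1)\int_0^\infty V(a)\,da .$$
Suppose that the weight zero part of $\mathrm{gr}_vR$ contains a graded subalgebra of transcendence degree $n$ and volume $e_0$. Then
$$\tau(v)\leq\frac{3-V}{e_0},\qquad 3\sigma(v)\geq\sigma_+-\frac{(3-V)^2}{e_0}.$$
Consequently $A(v)>0$ if $(V,e_0,\sigma_+)$ is componentwise at least $(2,2,2)$, $(2,1,4)$ or $(\frac73,1,3)$.
\end{lemma}
\begin{proof}
Take the Okounkov body \cite{LM} of $L$ for a flag starting with $E$, translated so that its first coordinate records $v(f)/\deg f$. Let $\rho(a)$ be $(n-1)!$ times the volume of the slice at height $-a$. Then $\rho^{1/(n-1)}$ is concave on $[0,\tau]$, $\rho(0)\geq e_0$, and $\mu\coloneqq n\int_0^\tau\rho\leq3-V$. We may assume $\mu>0$.

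The function $\rho_0(a)=e_0(1-e_0a/\mu)^{n-1}$ on $[0,\mu/e_0]$ has the same integral as $\rho$. By concavity $\tau\leq\mu/e_0$, and $\rho-\rho_0$ is first non-negative and then non-positive. Therefore
$$\sigma_+-3\sigma(v)=n(n+1)\int_0^\tau a\rho\,da\leq n(n+1)\int_0^{\mu/e_0} a\rho_0\,da=\mu^2/e_0 .$$
This proves both inequalities. They give $3(\sigma(v)-\tau)\geq\sigma_+-(3-V)(6-V)/e_0$, which is non-negative in the three listed cases. Now apply \eqref{eq:basic}.
\end{proof}

\begin{lemma}\label{lem:LND}
Let $B_0\subset R$ be a graded subalgebra of transcendence degree $n$ containing $R_1$. Suppose that two linearly independent regular $n$-forms $\alpha_1,\alpha_2$ of weight $r$ on the cone are defined over the algebraic closure of $\Frac B_0$ in $\Frac R$. Then $R$ has a non-zero homogeneous locally nilpotent derivation $\partial$ whose kernel $B$ contains $B_0$, and $v=-\deg_\partial$ satisfies
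$$\tau(v)\leq\frac3{\vol(B)},\qquad\kappa<\tau(v)+\frac3{\vol(B)}.$$
In particular $\vol(B_0)\leq\vol(B)<6\eta$.
\end{lemma}
\begin{proof}
The rule $df\wedge\alpha_i=(\partial_if)\,\omega$ defines derivations of $R$ of degree zero which kill $B_0$. We have $\partial_2=h\partial_1$, where $h$ is non-constant and algebraic over $\Frac B_0$. So $\partial_1$ and $\partial_2$ commute. On a common eigenvector in $R_j$ their eigenvalues satisfy $a_2=ha_1$, whence $a_1=0$. Thus $\partial=\partial_1$ is locally nilpotent.

Now $\Frac R=(\Frac B)(y)$ with $\partial y=1$, and $\omega=dy\wedge\alpha_1$. Hence $A(v)=-1$. Lemma \ref{lem:convex} applies with $V=\sigma_+=0$ and $e_0=\vol(B)$, and we conclude by \eqref{eq:basic}.
\end{proof}

Let $0\to\cO\to\cV\to T_X\to0$ be the extension with class $c_1(L)$, taken on $X_{\rm reg}$ and extended reflexively. The sections of $\cV^*\otimes\cO(aL)$ are the regular $1$-forms of weight $a$ on the cone. Slopes are computed with $\deg$.

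\begin{prop}\label{prop:slope}
Every non-zero subsheaf of $\cV^*$, and so of $\Omega_X^{[1]}$, has slope at most $-\min\{1,\delta(X)\}\frac r{n+1}<-\eta$.
\end{prop}
\begin{proof}
Fix a rational $0<\gamma<\min\{1,\delta(X)\}$ and a K\"ahler form $\vartheta_X\in c_1(X)$. There is $\Delta\sim_\QQ-(1-\gamma)K_X$ with $(X,\Delta)$ uniformly K-stable, by \cite[Theorem 1.8]{LXZ}, or by interpolation if $\delta(X)\geq1$. Its Ding functional is coercive \cite{LTW}. Replacing $\Delta$ by $(1-\gamma)\vartheta_X$ decreases the reference measure, up to a constant factor, so coercivity persists. The variational method \cite{BBEGZ} then gives a twisted K\"ahler--Einstein metric, $\mathrm{Ric}\,\vartheta=\gamma\vartheta+(1-\gamma)\vartheta_X$.

Let $\pi\colon\tX\to X$ be a log resolution with reduced exceptional divisor $\Sigma$. The construction and estimates of \cite[\S\S2.1--2.2]{DGP} turn such a metric into a sequence of K\"ahler forms $\vartheta_i$ on $\tX$ with
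$$\mathrm{Ric}\,\vartheta_i=\gamma\vartheta_i+(1-\gamma)\pi^*\vartheta_X+\epsilon_i,\qquad\int_\tX|\epsilon_i|_{\vartheta_i}\vartheta_i^n\to0 .$$
Their classes tend to $\pi^*c_1(X)$, and are combinations of $\pi^*c_1(X)$ and of components of $\Sigma$.

Let $\cV_i$ be the extension of $T_\tX$ by $\cO$ with class $[\vartheta_i]$. As in \cite{Tian}, give it the direct sum metric, with second fundamental form a constant multiple of $\vartheta_i$. This form is parallel, so the mean curvature is block diagonal. It equals $\mathrm{diag}(n\lambda,\mathrm{Ric}\,\vartheta_i-\lambda)$, where $\lambda>0$ is at our disposal. For $\lambda=\gamma/(n+1)$ it is at least $\frac{n\gamma}{n+1}-|\epsilon_i|$. Curvature increases in quotients, so every torsion-free quotient $\mathcal Q_i$ of $\cV_i$ satisfies
$$c_1(\mathcal Q_i)[\vartheta_i]^{n-1}\geq\mathrm{rk}(\mathcal Q_i)\tfrac{\gamma}{n+1}[\vartheta_i]^n-o(1).$$

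Let $\cV_\infty$ be the extension with class $\pi^*c_1(X)$. The classes of the components of $\Sigma$ vanish in $H^1(\Omega_\tX(\log\Sigma))$. So there are identifications $\cV_i\cong\cV_\infty$ off $\Sigma$ with $\cV_\infty(-\Sigma)\subset\cV_i\subset\cV_\infty(\Sigma)$. A torsion-free quotient of $\cV$ therefore induces quotients $\mathcal Q_i$ whose determinants differ by exceptional divisors with bounded coefficients. In the limit, its slope is at least $\gamma r/(n+1)$. Dualise and let $\gamma$ increase.
\end{proof}

\begin{cor}\label{cor:slope}
\begin{enumerate}[(i)]
\item If a non-zero decomposable regular $j$-form of weight $a$ on the cone vanishes along an effective divisor $D$ of $X$, then $j-a+\deg D<3j/N$.
\item If a Weil divisor $\Psi$ has $h\geq2$ independent sections, then $\deg\Psi>(1-\frac1h)\eta$. If they do not map $X$ dominantly to $\PP^{h-1}$, then $\deg\Psi>\eta$.
\item The image of $X$ under $|L|$ has codimension $p<3\kappa$ in $\PP^{n+1}$.
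\end{enumerate}
\end{cor}
\begin{proof}
The form in (i) defines a subsheaf of $\cV^*$ of rank $j$ and degree at least $\deg D-a$.

For (ii), filter $\cO^{\oplus h}$ by the kernels of the jet maps. The $i$-th graded piece, of rank $h_i$, embeds in $\Sym^i\Omega_X\otimes\cO(\Psi)$ on $X_{\rm reg}$. Maximal slopes add under tensor products, so for $i>0$ its slope is less than $\deg\Psi-i\eta$. The degrees sum to zero, so $h\deg\Psi>\eta\sum ih_i$. Here $\sum ih_i\geq h-1$, with equality only if the map is dominant.

For (iii), do the same with $R_1$, but merge the first two pieces into a subsheaf of $\cV^*\otimes\cO(L)$ of rank $N-p$. This gives $0<(N-p)(1-\eta)+p(1-2\eta)=3-p\eta$.
\end{proof}

\section{Variations of GIT for cubic pairs}\label{sec:GIT}

The variety $P_m$ is a projective bundle over the space of cubic forms. Let $\xi_1$ be the hyperplane class of the base and $\xi_2$ the dual of the tautological subbundle, and put $\cO(1,t)=\xi_1+t\xi_2$. Let $H$ be the hyperplane class of $\PP^{n+1}$. The universal cubic has class $3H+\xi_1$, its relative anticanonical class is $rH-\xi_1$, and the universal divisor has class $mH+\xi_2$. With $s=cm$, the log CM class over the locus of log Fano pairs is therefore
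\begin{equation}\label{eq:CM}
-\mathrm{pr}_*\Big(\big((r-s)H-\xi_1-c\xi_2\big)^{n+1}(3H+\xi_1)\Big)=(r-s)^n(2n+4+s)\big(\xi_1+t(c)\xi_2\big).
\end{equation}

We need boundaries with several components. A \emph{cubic pair of degree $s$} consists of a cubic $X=\{F=0\}$ and a formal sum $\Delta=\sum c_iD_i$. Here $c_i\in\QQ_{\geq0}$, each $D_i$ is given by $0\neq G_i\in H^0(X,\cO_X(m_i))$, and $s=\sum c_im_i<r$.

A one-parameter subgroup $w$ of $\mathrm{SL}(N)$ assigns weights $w_j$, with sum zero, to suitable coordinates. The weight of a polynomial is the least weight of its monomials, and $w(G_i)$ is the largest weight of a polynomial representing $G_i$. Set
$$\mu(w)=\frac{2n+4+s}{3(n+1)}\,w(F)+\sum c_iw(G_i).$$
The pair is \emph{GIT semistable} if $\mu(w)\leq0$ for all $w$. For $\Delta=cD$ this is the Hilbert--Mumford criterion for $\cO(1,t(c))$ on $P_m$. Note that $\mu(w)$ is an affine function of the $c_i$.

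\begin{prop}\label{prop:KtoGIT}
A K-semistable cubic pair is GIT semistable. Moreover, let $(X,\Delta)$ be any log Fano cubic pair, and suppose that $w$ degenerates $X$ to an integral cubic. Then $w$ induces a valuation $v$ of $R$, and $-\mu(w)$ equals
$$\beta(v)\coloneqq A(v)-\sum c_iv(G_i)-\frac{r-s}{n+1}\sigma(v).$$
\end{prop}
\begin{proof}
The number $\beta(v)$ does not depend on $\tau(v)$. It equals $b\big(A_{X,\Delta}(E)-S_{X,\Delta}(E)\big)$, and it vanishes if $b=0$.

Consider the family of cones $\{u^{-w(F)}F(u^{w_j}x_j)=0\}$ over $\mathbb A^1_u$. A component of the central fibre of its normalisation gives a valuation, scaled so that $v(u)=1$. Its restriction to $\Frac R$ satisfies $v(f)\geq w(f)$ for all $f\in R$. Hence $v(G_i)\geq w(G_i)$. The total weight of $w$ on $R_j$ is $-w(F)\dim\Sym^{j-3}\CC^N$, so $\sigma(v)\geq-w(F)/3$. Finally, $u^{w(F)}\omega\wedge du$ generates the dualising sheaf of the family, so it has no zeros on the normalisation. This gives $A(v)\leq-w(F)$.

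Adding up, $\beta(v)\leq-\mu(w)$, which proves the first claim. If the central fibre is integral, all these inequalities are equalities.
\end{proof}

\begin{lemma}\label{lem:hyperplanes}
Let $(X,\Delta)$ be GIT semistable of degree $s$, and let $s<s'<r$ be rational. For $\ell\gg0$ and general hyperplanes $H_1,\dots,H_\ell$, the pair $(X,\frac{s'}\ell\sum H_i)$ has $\mu(w)<0$ for every $w\neq0$.
\end{lemma}
\begin{proof}
Let $w_0<0$ be the least weight. The function $\theta(s)=3(n+1)s/(2n+4+s)$ is increasing, and semistability gives $w(F)+\theta(s)w_0\leq0$. Any $N$ of the $H_i$ are independent, so fewer than $N$ of them have weight above $w_0$. All weights are at most $(N-1)|w_0|$. Thus $\frac1\ell\sum w(H_i)\leq(1-N^2/\ell)w_0$, and it suffices to take $\theta(s')(1-N^2/\ell)>\theta(s)$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

Until Section \ref{sec:continuity}, $X$ is a degeneration of cubics with $\delta(X)>\frac{n+1}{n+2}$. Let $T\subset R$ be the subalgebra generated by $R_1$, and let $Y=\mathrm{Proj}\,T\subset\PP^{n+1}$. Write $k$, $p=N-1-k$ and $e$ for the dimension, codimension and degree of $Y$. Our aim is to show that $T=R$.

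Let $\tY$ be a resolution of $Y$. We write $H$ for the hyperplane class on $\tY$ and on resolutions of $X\dashrightarrow\tY$. Let $C\subset\tY$ be a general curve section, of genus $g$. The variety $\tY$ is rationally connected, because $X$ is. Cut it by general members of $|H|$, one at a time. By Kawamata--Viehweg vanishing, all sections of dimension at least two have irregularity zero, and the restriction maps
$$H^0(\tY,H)\to H^0(C,H),\qquad H^0(K_\tY+(k-1+i)H)\to H^0(K_C+iH)\quad(i\geq0)$$
are onto. Sections of $H$ pull back to $R_1$, so $h^0(\tY,H)=N$. Therefore
\begin{equation}\label{eq:ladder}
h^0(C,H)=p+2,\qquad h^0(K_\tY+(k-1)H)\geq g,\qquad h^0(K_\tY+kH)\geq g+e-1 .
\end{equation}

The general linear sections of $Y$ of positive dimension are linearly normal. So every quadric through the curve section extends to a quadric through $Y$. If the curve section is projectively normal, then $Y$ is normal and arithmetically Cohen--Macaulay, with the same graded Betti numbers.

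A section of $K_\tY+aH$ with $a\geq1$ is a regular top form of weight $a$ on the total space of $\cO_\tY(-H)$, which resolves $\Spec T$. It pulls back to a regular decomposable $(k+1)$-form on $\Spec R$. This remark and the two inequalities in \eqref{eq:ladder} also apply to projections of $Y$, and to finite covers of $Y$ dominated by $X$. In particular,
\begin{equation}\label{eq:indep}
\text{any $h\leq N/3+1$ linearly independent linear forms are algebraically independent.}
\end{equation}
Indeed, otherwise they map $X$ onto a non-linear variety of dimension $k_0\leq h-2$. This yields a $(k_0+1)$-form of weight $k_0$, and Corollary \ref{cor:slope}(i) gives $1<3(h-1)/N$.

\subsection{Images of small codimension}

We shall use the following observation. Suppose that $T$ is normal, and that $z\in R_d\cap\Frac T$ has a pole along a prime divisor $Z\subset Y$ of degree $e_Z$. Filtering by the order of the pole gives
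\begin{equation}\label{eq:pole}
\vol(T[z])\geq e+e_Z/d .
\end{equation}

\begin{prop}\label{prop:p1}
If $p=1$, then $T=R$.
\end{prop}
\begin{proof}
If $e\geq3$, compare Hilbert functions. Suppose that $Y$ is a quadric. Since $L^n=3<4$, the map $X\dashrightarrow Y$ is birational. The residue form of $\Spec T$ has weight $n=r+1$, so it equals $l\omega$ for some $l\in R_1$. If $\Pi$ is a component of $Y\cap\{l=0\}$, then $v=\ord_\Pi$ has $A(v)=1-v(l)\leq0$. We contradict Lemma \ref{lem:convex}, using that $v\geq0$ on $T$.

If $Y\cap\{l=0\}$ is integral, then $(V,e_0,\sigma_+)\geq(2,2,2)$. Otherwise $\Pi$ is a linear space and $Y$ has rank three or four. In rank three some linear form vanishes twice along $\Pi$, so $(V,e_0,\sigma_+)\geq(2,1,4)$.

In rank four all hyperplane sections are reduced, so there are two choices of $\Pi$. For both, computing in $T$ gives $e_0\geq1$ and $\sigma_+\geq3$. The Hilbert function gives $z\in R_2\setminus T_2$ and $\dim R_3/T_3=N-1$. Hence $l'z\in T$ for some linear form $l'\neq0$, and $z$ has only simple poles on $Y$. Let $Z$ be one of them. Choose $\Pi\neq Z$, and a linear form $y$ vanishing on $\Pi$ but not on $Z$. Then $v\geq0$ on $T[yz]$, so $V\geq\frac73$ by \eqref{eq:pole}.
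\end{proof}

\begin{prop}\label{prop:p2}
We have $p\neq2$.
\end{prop}
\begin{proof}
Suppose $p=2$, so $k=r$ and $e\geq3$. By \eqref{eq:ladder}, Lemma \ref{lem:LND} applies to $B_0=T$. We obtain $B$, $v$ and $\tau$ with
\begin{equation}\label{eq:p2}
e\leq\vol(B)<6\eta,\qquad\tau\leq3/e,\qquad\kappa<\tau+3/e .
\end{equation}
In particular $e\leq5$ and $\Frac B=\Frac T$. The divisor of $v$ dominates $Y$, and it has coefficient $\tau$ in the fixed part of $|L|$. So $L$ has degree at least $\tau$ on the general fibre over $Y$.

Let $W\subset R_1$ vanish on a prime divisor of $X$. Let $\Psi$ be its free moving part on a suitable $\tY$, and put $d=H^{k-1}\Psi+H^{k-2}\Psi^2$, omitting the last term if $k=1$. For $j\leq k$ we have $3\psi_j\geq L\cdot H^{k-j}\Psi^j\geq\tau\,(H^{k-j}\Psi^j)_\tY$. Lemma \ref{lem:system}(i) gives $1+\tau d/3<\kappa$. Together with \eqref{eq:p2}, this forces
\begin{equation}\label{eq:de}
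d+e\leq5 .
\end{equation}
Note that a general member of a pencil on $Y$ is dominated by a divisor of $X$.

\emph{Case $e=3$.} Then $Y$ is a cubic scroll, possibly a cone \cite{EH}. If some summand of the scroll has degree at least two, then a linear form vanishes twice on a general ruling. This gives $\kappa>2$, against \eqref{eq:p2}. Otherwise $Y$ is $\PP^1\times\PP^2$ or a cone over it. The three linear forms vanishing on a ruling then have $d=3$, against \eqref{eq:de}.

\emph{Case $e=5$.} By Clifford's theorem and \eqref{eq:ladder}, $g=2$. A pencil in $|K_\tY+(k-1)H|$ lifting $|K_C|$ has moving part of degree two. So its general member lies in two independent hyperplanes, which have $d\geq1$. This contradicts \eqref{eq:de}.

\emph{Case $e=4$.} Now $C$ is an elliptic normal quartic, and $Y$ is a normal intersection of two quadrics $q_1,q_2$. Pencils on $C$ have degree at least two. So by \eqref{eq:de}, no two independent linear forms vanish on the same prime divisor of $X$.

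We claim that all prime divisors of $Y$ have degree at least four. A divisor of degree two spans a subspace $\{a_1=a_2=0\}$, which lies on a quadric $a_1b_2-a_2b_1$ of the pencil. The function $b_1/a_1=b_2/a_2$ has a pole on $X$, and $a_1,a_2$ vanish there. Next let $\Pi=\{a_1=a_2=a_3=0\}$ be a divisor of degree one, and write $q_i=\sum l_{ij}a_j$. The signed maximal minors of $(l_{ij})$ equal $\zeta a_1,\zeta a_2,\zeta a_3$ for some $\zeta\in\Frac T$ of degree one. As $Y$ is generically smooth along $\Pi$, $\zeta$ has a pole there, so $\zeta\notin T_1=R_1$. Hence $\zeta$ has a pole on $X$, and all the $a_j$ vanish on it. Finally, a divisor of degree three lies in a hyperplane and is residual to one of degree one. The claim follows.

The residue form $\alpha$ of $\Spec T$ spans $H^0(K_\tY+(k-1)H)$, so it is regular of weight $r-1$. Take $z\in R_2\setminus T_2$ and write $dz\wedge\alpha=l\omega$ with $l\in R_1$. If $l=0$, then $z\in B$, and \eqref{eq:pole} gives $\vol(B)\geq6$, which is false. So $l\neq0$, $\deg_\partial z=1$ and $\Frac R=\Frac T[z]$. By the claim, $Y\cap\{l=0\}$ is integral. The $l$-adic valuation of the polynomial ring $T[z]$ has $A=0$ and $(V,e_0,\sigma_+)\geq(2,2,2)$. This contradicts Lemma \ref{lem:convex}.
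\end{proof}

\subsection{Images of large codimension}

In this subsection $p\geq3$.

\begin{prop}\label{prop:g0}
We have $g\neq0$.
\end{prop}
\begin{proof}
If $g=0$, then $Y$ has minimal degree by \eqref{eq:ladder}, and we use the classification \cite{EH}. Suppose that a linear form vanishes twice on a general member of a pencil on $Y$. Then $\kappa>2$, so $n=3$ and $Y$ is a rational normal quartic. But then a linear form vanishes four times on a divisor of $X$, while $\kappa=\frac52$.

Otherwise $Y$ is $\PP^1\times\PP^p$ or a cone over it, so $N\geq2p+2$. It lies on a quadric of rank four, so $N\leq8$ by \eqref{eq:indep}. Thus $N=8$ and $p=3$. Take the four linear forms vanishing on a general ruling. Corollary \ref{cor:slope}(ii) gives $\psi_1>\frac{15}{32}$, and Lemma \ref{lem:system}(ii) gives $\psi_2>0.14$. So $1+\psi_1+\psi_2>\frac85=\kappa$, against Lemma \ref{lem:system}(i).
\end{proof}

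\begin{lemma}\label{lem:adjoint}
Let $Y'$ be a resolution of a finite cover of $Y$ through which $X\dashrightarrow Y$ factors. Suppose that $h=h^0(K_{Y'}+(k-1)H)\geq2$. Then these sections map $Y'$ dominantly to $\PP^{h-1}$, and $p=3$ and $N>6h+3$.
\end{lemma}
\begin{proof}
Let $\Psi$ be the moving part of this system on $X$. The associated $(k+1)$-forms have weight $k-1$ and vanish on members of $|\Psi|$. Corollary \ref{cor:slope}(i) gives $\deg\Psi<1-3p/N<\eta$. By part (ii) the map is dominant, and $(1-\frac1h)\eta<1-3p/N$. Hence $N>6p-3\geq15$, and part (iii) gives $p=3$. The same inequality now reads $N>6h+3$.
\end{proof}

\begin{prop}\label{prop:g2}
We have $g\leq1$.
\end{prop}
\begin{proof}
Suppose $g\geq2$, and apply Lemma \ref{lem:adjoint} to $\tY$. Then $h\geq g$, $p=3$ and $N\geq16$.

\emph{Step 1: $h\leq5$.} Assume $h\geq6$, so $N\geq40$. We first show that three independent linear forms, spanning $W$, have no common zeros in codimension at most two. They are algebraically independent by \eqref{eq:indep}. A common divisor would give $\kappa>1+\frac23\eta$, which is false. So $\psi_1=1$. At the generic point of a subvariety of codimension two, $X$ has a quotient singularity. If $W$ vanished there, some $E$ would have $A_X(E)\leq2\ord_E(W)$. Lemma \ref{lem:system} would give $\kappa>1+\eta^2/9$, which fails for $N\geq40$.

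In particular $H$ pulls back to $L$ under $X\dashrightarrow\tY$. By Corollary \ref{cor:slope}(i), the pull-back of $K_\tY+(k-1)H$ has degree less than one. So $K_\tY+(k-2)H$ is not pseudo-effective. By \cite{BCHM}, an MMP for this divisor ends with a Mori fibre space. We claim that each model $(Y_i,H_i)$ is terminal and $\QQ$-factorial, and that $H_i$ is a nef and big Cartier divisor which pulls back to $L$. In particular $H^0(H_i)=R_1$.

The $H_i$-trivial steps preserve these properties. Consider any other birational step $f$. By \cite[Theorem 1.1 and its proof]{AT}, a birational extremal contraction of a terminal $\QQ$-factorial $k$-fold, on which $H_i$ is positive and $K+(k-2)H_i$ is negative, is the weighted blow-up of a smooth point with weights $(1,1,b,\dots,b)$. Moreover $f^*H_{i+1}=H_i+bE$, where $E$ is the exceptional divisor. So $H_{i+1}$ is nef, big and Cartier. The divisor $E$ is swept out by a pencil of spaces $\PP^{k-2}$ on which $H_i$ is $\cO(1)$, and at least five independent linear forms vanish on each of them. If a divisor of $X$ were mapped into $E$, five such forms would have common zeros in codimension at most two. So no divisor is, and $H_{i+1}$ pulls back to $L$. This proves the claim.

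Let $Z$ be the general fibre of the Mori fibre space $(Y_i,H_i)$. Then $-K_Z\equiv\nu H_i|_Z$ with $\nu>k-2$, so $\dim Z\geq k-2$.

Suppose that $Z=Y_i$. By Kawamata--Viehweg vanishing, the Hilbert series of $H_i$ is $(1+3x+h'x^2)/(1-x)^{k+1}$, where $h'=h^0(K_Z+(k-1)H_i)\geq h$. Riemann--Roch gives $2h'-2=(k-1-\nu)H_i^k<H_i^k=4+h'$. So $h\leq5$.

Suppose that $\dim Z<k$. Then $\nu>\dim Z-1$, so $(Z,H_i)$ has $\Delta$-genus zero and is a variety of minimal degree \cite{Fuj}. It is a linear space if $\dim Z=k-2$. The system $|K_Z+(k-1)H_i|$ maps $Z$ to a point in that case, and to a variety of dimension at most two if $\dim Z=k-1$. So the image of $|K_\tY+(k-1)H|$ has dimension at most three. Lemma \ref{lem:adjoint} gives $h\leq4$. Both cases contradict $h\geq6$.

\emph{Step 2.} Now $2\leq g\leq5$ and $h^0(C,H)=5$. Either $e=g+4$, or $g=5$, $e=8$ and $H|_C=K_C$. So $Y$ lies on at least $15-h^0(C,2H)$ independent quadrics, that is, on $6-g$ in the first case and on three in the second. By \eqref{eq:indep}, every quadric through $Y$ has rank at least seven. A subvariety of codimension two in such a quadric has even degree, as one sees by restricting to a smooth quadric fivefold. Hence $e\in\{6,8\}$, and $Y$ lies on a pencil of quadrics.

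The base locus of the pencil is singular only along vertices of its members, hence in codimension at least four. By Grothendieck's theorem its coordinate ring is factorial. So $e=8$, and $Y$ is an intersection of three quadrics. The same count of vertices shows that $Y$ is normal.

The residue form $\alpha$ of $\Spec T$ has weight $k-2$. By Corollary \ref{cor:slope}(i) it has a pole along a prime divisor of $X$. The sections of $K_\tY+(k-1)H$ are regular forms $l\alpha$ with $l\in R_1$. So two independent linear forms vanish on that divisor. Lemma \ref{lem:system}(i) and Corollary \ref{cor:slope}(ii) give $\kappa>1+\eta/2$, which is false for $N\geq16$.
\end{proof}

\begin{prop}\label{prop:Gr}
We have $g\neq1$.
\end{prop}
\begin{proof}
Suppose $g=1$. Corollary \ref{cor:slope}(i) gives $2<3(k+1)/N$, that is, $N>3p$. Part (iii) then forces $p=3$. So $N\geq10$ and $C$ is an elliptic normal quintic. By the Buchsbaum--Eisenbud theorem, $Y$ is defined by the Pfaffians $q_1,\dots,q_5$ of a skew $5\times5$ matrix $x$ of linear forms. Let the entries of $x$ span a space of dimension $N_0\leq10$. Corollary \ref{cor:slope}(i), applied to the projection of $Y$ to $\PP^{N_0-1}$, gives $2<3(N_0-3)/N$. Hence
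$$N=N_0=10,\qquad Y=\Gr(2,5),\qquad n=8,\qquad\kappa=\tfrac{10}7 .$$

Let $\alpha$ be the canonical form of $\Spec T$. It is a $7$-form of weight $5$, so its divisor of zeros on $X$ has degree less than $\frac1{10}$. Put $K=\Frac T$. Let $Q$ be the universal quotient bundle on $Y$, of rank three. The conormal bundle of $Y$ is $Q(-2)$.

\emph{Step 1: every homogeneous element of $R$ which is algebraic over $K$ lies in $T$.} A non-trivial finite cover of $Y$ is branched along a divisor, so its curve section has genus at least two. By Lemma \ref{lem:adjoint}, $\CC(Y)$ is therefore algebraically closed in $\CC(X)$.

Since $T$ is factorial, it remains to exclude $f'/f\in R$ with $f\in T_d$ irreducible and not dividing $f'\in T$. Let $D$ be a component of $\mathrm{div}_X(f)$. Then $f'$ also vanishes on $D$, so $\ord_D$ restricts to $a\ord_G$ for a divisor $G$ exceptional over $\Spec T$. This cone is terminal, so the log discrepancy satisfies $A(G)\geq2$. The divisor $\{f=0\}\subset Y$ has multiplicity at most $5d$ everywhere. Blowing up the vertex, we get $\ord_G(f)\leq5dA(G)$. Hence
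$$\ord_D\alpha\geq aA(G)-1\geq aA(G)/2\geq\ord_D(f)/(10d).$$
So the zeros of $\alpha$ have degree at least $\frac1{10}$, a contradiction.

\emph{Step 2: the new quadratic sections.} By Step 1 the $T$-module $R/T$ is torsion-free. Its pieces of degrees two and three have dimensions $55-50=5$ and $219-175=44$. So $U=R_2/T_2$ generates a torsion-free sheaf $\cG$ on $Y$, with
$$0\to\cK\to U\otimes\cO_Y\to\cG\to0,\qquad h^0(\cK)=0,\qquad h^0(\cK(1))\geq6 .$$
Here $\cK$ is reflexive and $c_1(\cK)<0$. Clearly $\cK$ does not have rank one. If it has rank two, a section gives $0\to\cO\to\cK(1)\to I_Z(1)\to0$ with $h^0(I_Z(1))\geq5$. As $Y$ contains no $\PP^4$, $Z$ has codimension at least three. Then the sequence splits and $Z$ is empty, against $h^0(\cK)=0$. Thus $\mathrm{rk}\,\cG\leq2$.

There is a non-zero map $Q\to\cG$. To see this, let $u$ be a local parameter on the base of the degeneration. Lift $x$ to a skew matrix $\tilde x$ with entries in $\mathcal R_1$, and let $j\geq1$ be the largest integer such that $u^j$ divides all $q_i(\tilde x)$ in $\mathcal R$. The general fibre lies on no quadric, so $j$ is bounded independently of the lift. Choose a lift with $j$ maximal.

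The reductions of the $u^{-j}q_i(\tilde x)$ in $R_2$ satisfy all the syzygies of the $q_i$, so they define a map $Q\to\cG$. If it is zero, they lie in $T_2$ and give a first order deformation of $Y$ in $\PP^9$. As $H^1(T_Y)=0$, this deformation comes from a linear vector field. Correcting $\tilde x$ by $u^j$ times that vector field increases $j$, which is absurd.

\emph{Step 3: $\cG$ has rank two, $\mathrm{Hom}(\cG,\cO)=0$, $c_1(\cG)\geq2$, and $T[R_2]$ has transcendence degree $9$.} Let $U'\subset U$ have dimension at least two, and let $B_0$ be generated over $T$ by its lifts. Suppose that $B_0$ has transcendence degree $8$. By Step 1 the map $z\mapsto\alpha\wedge dz$ is injective on $U'$. So Lemma \ref{lem:LND} gives
\begin{equation}\label{eq:215}
\vol(B_0)<\tfrac{21}5 .
\end{equation}

Assume that $\cG$ has rank one or has a non-zero map to $\cO$. In the latter case $\cO$ is a direct summand. Since $\mathrm{Hom}(Q,\cO)=0$, in both cases some $U'$ of dimension at least four generates a sheaf $I_Z(d)$, with $d\geq1$, which receives a non-zero map from $Q$. The lifts of a basis of $U'$ are $l_i\zeta+k_i$, with $l_i\in T_d$, $k_i\in K$ and $\zeta$ transcendental over $K$. Let $\Psi$ be the free moving part of the system spanned by the $l_i$, on a resolution. Taking leading coefficients in $\zeta$ gives
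$$\vol(B_0)\geq7\int_0^{1/2}\big((1-2a)H+a\Psi\big)^6da=\sum_i\frac{H^{6-i}\Psi^i}{2^{i+1}}\geq\frac52+\frac{5d}4+\frac{H^4\Psi^2}8 .$$
By \eqref{eq:215}, $d=1$. Then $Z$ lies in a $\PP^5$, and in the zero locus of a section of $Q^*(1)=\Lambda^2Q$. Such a section is a bivector of rank four or two. Its zero locus is, respectively, a quadric threefold or an irreducible Schubert fourfold spanning a $\PP^6$. So $Z$ has codimension at least three, $H^4\Psi^2=5$ and $\vol(B_0)\geq\frac{35}8$. This contradicts \eqref{eq:215}, and proves the first two assertions.

Choose $z_1,z_2\in R_2$ such that $1,z_1,z_2$ is a basis of $K\cdot R_2$ over $K$. If $z_1,z_2$ are algebraically dependent over $K$, their relation has degree at least two. For a general combination $z$ of them we get $\vol(T[R_2])\geq2\vol(T[z])=5$, against \eqref{eq:215}.

Finally, suppose $c_1(\cG)=1$. If the image of $Q$ has rank one, its saturation has positive degree, so the quotient of $\cG$ by it is $\cO$. This has been excluded. If the image has rank two, it is $Q/\cO$, because $H^0(Q(-1))=0$. This sheaf is reflexive, since sections of $Q$ vanish in codimension three. So it equals $\cG$. But it has only four independent sections.

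\emph{Step 4: a valuation violating \eqref{eq:basic}.} Define a $K$-bilinear alternating bracket by $\{f,f'\}\,\omega=\alpha\wedge df\wedge df'$. It has degree $-2$, so it preserves $R_2$ and induces a bracket on $\cG$. The map $z\mapsto\mathrm{tr}\{z,\cdot\}$ lies in $\mathrm{Hom}(\cG,\cO)=0$. In rank two this forces the bracket on $\cG$ to vanish. Thus $\{z_1,z_2\}\in K^*$.

Let $v$ be an extension to $\Frac R$ of minus the total degree on $K[z_1,z_2]$. It is homogeneous, as there are only finitely many extensions. Since $\omega=\alpha\wedge dz_1\wedge dz_2/\{z_1,z_2\}$, we have $A(v)=-2$. Write $v=b\ord_E$ on $\CC(X)$. Then $b\leq1$, $b\ord_E(R_1)=\tau$ and $bA_X(E)=7\tau-2$.

Take a resolution which contains $E$ and on which the moving parts $H$ of $|L|$ and $\Xi$ of $|2L|$ are free. The classes $2L-\Xi$ and $L-H-\tau E$ are effective. The divisor $E$ dominates the main component of $\PP(\cG)$, and $\Xi|_E$ is pulled back from the tautological class. So Step 3 gives
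$$\Xi^2H^6\geq5,\qquad E\,\Xi H^6\geq5,\qquad E\,\Xi^2H^5\geq10 .$$
For $W=R_1$ it follows that $3\psi_6\geq\frac12L\,\Xi H^6\geq\frac52\tau$ and $3\psi_5\geq\frac14L\,\Xi^2H^5\geq\frac54+\frac52\tau$. Hence $\sum\psi_j\geq1+5\psi_5+\psi_6\geq\frac{37}{12}+5\tau$. Lemma \ref{lem:system}(i) and \eqref{eq:basic} give
$$\tau\big(\tfrac{37}{12}+5\tau\big)<\tfrac{10}7(7\tau-2),\qquad\text{that is,}\qquad5\tau^2-\tfrac{83}{12}\tau+\tfrac{20}7<0 .$$
This polynomial has negative discriminant, a contradiction.
\end{proof}

\begin{proof}[Proof of the first assertion of Theorem \ref{thm:gap}]
Propositions \ref{prop:p2}, \ref{prop:g0}, \ref{prop:g2} and \ref{prop:Gr} leave only $p=1$. By Proposition \ref{prop:p1}, $R=T$. So $X=Y$ is a cubic and $L=\cO_X(1)$. By Nakayama's lemma, the whole family is a family of cubics in $\PP^{n+1}$ near $X$.
\end{proof}

\subsection{The continuity method}\label{sec:continuity}

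\begin{prop}\label{prop:equiv}
A cubic pair $(X,\Delta)$ of degree $s<\frac{n-1}{n+2}$ is GIT semistable if and only if it is a K-semistable log Fano pair. Every K-semistable limit of a family of such pairs is a cubic pair.
\end{prop}
\begin{proof}
Consider a K-semistable limit. The closure of $D_i$ in the total space is linearly equivalent to $m_i\mathcal L$. So the log canonical divisor is a non-zero multiple of $\mathcal L$, and the family is $\QQ$-Gorenstein. By \eqref{eq:forget}, the limit variety has $\delta\geq1-s/r>\frac{n+1}{n+2}$. The second claim now follows from Theorem \ref{thm:gap}. By Proposition \ref{prop:KtoGIT}, it remains to show that a GIT semistable pair $(X,\Delta)$ is K-semistable.

Choose a rational $s'\in(s,\eta)$, and $\Delta'=\frac{s'}\ell\sum H_i$ as in Lemma \ref{lem:hyperplanes}, with $\ell>r$. Then $(X,\Delta')$ is a stable point of a product of projective spaces, for an ample linearisation. The Fermat cubic is K-stable \cite{Zhu}. With $\ell$ general hyperplane sections of coefficient $r/\ell$ it is a klt log Calabi--Yau pair. By interpolation and openness, a general point of our parameter space is K-semistable.

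Approach $(X,\Delta')$ along a curve of such points. By properness of K-moduli \cite{LXZ}, after a base change this family has a K-semistable limit. That limit is a cubic pair, and it is GIT semistable. As $(X,\Delta')$ is a stable point, the two limits lie in the same orbit. So $(X,\Delta')$ is K-semistable. In particular $X$ is klt.

Put $\Delta_\lambda=(1-\lambda)\Delta'+\lambda\Delta$ for $\lambda\in[0,1]$. For rational $\lambda$ these pairs are GIT semistable, of degree at most $s'$. The inequalities $A(E)\geq S(E)$ for $(X,\Delta_\lambda)$ are affine in $\lambda$. So they hold for all $E$ exactly on an interval $[0,\lambda_0]$.

Suppose that $\lambda_0<1$, and take a rational $\lambda$ slightly larger than $\lambda_0$. Since $\ord_E\Delta\leq s\,\sigma(E)$ \cite{BJ}, the pair $(X,\Delta_\lambda)$ is klt, and its threshold $\delta<1$ is as close to $1$ as we wish. By \cite[Theorem 1.2]{LXZ} and \cite{BLZ}, some divisor $E$ computing $\delta$ induces a special test configuration whose central fibre $(X_0,\Delta_0)$ has the same threshold. By \eqref{eq:forget} and Theorem \ref{thm:gap}, $X_0$ is a cubic and $\mathrm{gr}_ER$ is generated in degree one. So the test configuration comes from a one-parameter subgroup $w$. Proposition \ref{prop:KtoGIT} gives $\mu(w)=-\beta(v)>0$, a contradiction. Hence $\lambda_0=1$.
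\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i) and (ii)]
By Proposition \ref{prop:equiv}, $P_m^{ss}(t)$ is the K-semistable locus of $P_m$. It is therefore open and smooth. The universal family maps $[P_m^{ss}(t)/\mathrm{PGL}(N)]$ to the stack of K-semistable pairs.

A klt Fano variety has torsion-free Picard group and $H^1(\cO)=0$. So an isomorphism between two families of klt cubics preserves $\cO(1)$, locally on the base, and is a projective transformation. Thus our map is a monomorphism. It is proper by the second claim of Proposition \ref{prop:equiv}. Hence it is a closed immersion, with image $\mathcal M^K_{n,m,c}$.

The closed points of this stack are the K-polystable pairs, and its good moduli space is projective \cite{LXZ,Xu}. The assertion on the CM line bundle is \eqref{eq:CM}.
\end{proof}

\subsection{An explicit pair on the wall}

We finish by proving Theorem \ref{thm:main}(iii) and the second assertion of Theorem \ref{thm:gap}. Let $q=\sum y_i^2$ and $f=\sum y_i^3$, restricted to the hyperplane $\sum y_i=0$ of $\CC^{n+2}$. Consider
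$$X=\{x_0q=f\}\subset\PP^{n+1},\qquad D=X\cap\{q=0\},\qquad\Delta_s=\tfrac s2D .$$

The symmetric group on $n+2$ letters fixes this point of $P_2$. By Kempf's theorem \cite{Kem}, it suffices to test semistability on the one-parameter subgroups commuting with this group, namely $w=\pm(-n-1,1,\dots,1)$. For these, $(w(F),w(q))$ equals $(1-n,2)$ and $(-3,-2)$. So the point is GIT$_t$-semistable for $2t\leq n-1$. At $s=\eta$ we have $2t=\frac{3(n-1)}{2n+7}<n-1$. By Proposition \ref{prop:equiv}, $(X,\Delta_s)$ is K-semistable for $s<\eta$, and hence also for $s=\eta$.

Write $X=\{z=q,\ x_0z=f\}\subset\PP(1^{n+2},2)$, and give $x_0,y_i,z$ the weights $0,1,3$. This degenerates $X$ to the integral variety
$$X'=\{q=0,\ x_0z=f\}\subset\PP(1^{n+2},2).$$
The associated valuation $v$ is the blow-up of the node of $X$. From the weights and degrees of the variables and equations we get $A(v)=n-1$, $v(q)=3$ and $\sigma(v)=(n+1)+\frac32-1-1=n+\frac12$. Thus
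$$\beta(v)=n-1-\frac{3s}2-\frac{r-s}{n+1}\Big(n+\frac12\Big)=\frac{r-Ns}{2(n+1)} .$$
For $s$ slightly larger than $\eta$, the pair $(X,\Delta_s)$ is therefore GIT semistable and K-unstable.

For $s=\eta$ this normal test configuration has Futaki invariant zero. So its central fibre $(X',\frac\eta2\{z=0\})$ is K-semistable \cite[Lemma 3.1]{LWX}. Since $\Delta_\eta=\frac\eta m\cdot\frac m2D$, this pair lies in $\mathcal M^K_{n,m,\eta/m}$ for every even $m$. At the point where only $z$ is non-zero, $X'$ is the quotient of an ordinary double point by $\pm1$. This is not a hypersurface singularity, so $X'$ is not a cubic. Finally, $\delta(X')\geq\frac{n+1}{n+2}$ by \eqref{eq:forget}, and equality holds by the first assertion of Theorem \ref{thm:gap}. \qed

\end{document}
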